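\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{Rem}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\S{\mathcal S}
\def\G{\mathcal G}
\def\T{\mathcal T}
\def\M{\mathcal M}
\def\Hc{\mathcal H}
\def\Pc{\mathcal P}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\pen}{pen}

\title{Adaptive density estimation with Gaussian mixtures\\ without logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maugis-Rabusseau and Michel showed that a penalized maximum likelihood estimator over finite Gaussian mixtures is minimax adaptive, up to a power of $\ln n$, on univariate densities with a locally $\beta$-H\"older logarithm. They suspected that the logarithm in the penalty is unnecessary. We prove an oracle inequality for a penalty proportional to the number of parameters, and an approximation bound with no logarithmic factor. With suitable bounds on the means and variances, a single estimator then attains the exact minimax rate $n^{-2\beta/(2\beta+1)}$ in squared Hellinger distance for every $\beta>0$, with no monotonicity or positivity assumption. With a lower bound on the covariances that depends on the position of the component, the exact rate $n^{-2\beta/(2\beta+d)}$ is attained on $\R^d$ under polynomial tail conditions.
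\end{abstract}

\section{Introduction}

In model-based clustering, a finite mixture is fitted to the data and each component is read as a cluster. The number of components is usually chosen by penalizing the likelihood. It is natural to ask whether this procedure loses anything, as a density estimator, compared with the best possible method. We show that for Gaussian mixtures it loses only a constant factor.

Let $X_1,\dots,X_n$, $n\ge3$, be independent with density $s$ on $\R^d$. Put $\psi(x)=\pi^{-d/2}e^{-|x|^2}$ and $\psi_\sigma=\sigma^{-d}\psi(\cdot/\sigma)$. For $d=1$ and $m\in\M_n\subset\{1,\dots,n\}$, consider the models
\begin{equation}\label{model}
\S_m=\Big\{\sum_{u=1}^m p_u\psi_{\sigma_u}(\cdot-\mu_u):\ |\mu_u|\le\bar\mu_m,\ \ \underline\sigma_m\le\sigma_u\le\bar\sigma_m,\ \ p_u\ge0,\ \ \sum_{u}p_u=1\Big\},
\end{equation}
of dimension $D(m)=3m-1$. Let $\hat s_m$ minimize $\gamma_n(t)=-n^{-1}\sum_i\ln t(X_i)$ over $\S_m$, and let $\hat m$ minimize $\gamma_n(\hat s_m)+\pen(m)$ over $\M_n$. We write $d_H^2(s,t)=\frac12\|\sqrt s-\sqrt t\|_2^2$, $\KL(s,t)=\int s\ln(s/t)$ and $\KL(s,\S_m)=\inf_{t\in\S_m}\KL(s,t)$.

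\citet{MM11} proved an oracle inequality for $\hat s_{\hat m}$ with a penalty equal to $D(m)/n$ times a logarithmic term. From it, \citet[Theorem 4]{MM13} deduced that
\begin{equation}\label{old}
\sup_{s\in\Hc(\beta,\Pc)}\E\big[d_H^2(s,\hat s_{\hat m})\big]\le C\,(\ln n)^{\frac{5\beta}{2\beta+1}}\,n^{-\frac{2\beta}{2\beta+1}}
\end{equation}
for $\beta$ in an interval $[\underline\beta,\bar\beta]$ fixed in advance. The densities of $\Hc(\beta,\Pc)$ are positive, have a locally $\beta$-H\"older logarithm, and have monotone tails dominated by a multiple of $\psi$. The same paper proves a minimax lower bound of order $n^{-2\beta/(2\beta+1)}$. It leaves two questions open: whether the logarithm can be dropped from the penalty, and whether the result extends to $\R^d$.

Related adaptive rates are known for Bayesian mixtures \citep{KRV,STG,Scr,NR} and for robust estimators \citep{Lec}. As far as we know, all of them contain a power of $\ln n$. Such factors come from two places, and both have to be treated.

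The first is the complexity of the models. \citet{GvH} bound the local entropy of finite location mixtures, with constants depending on the centre of the ball. Sharp Hellinger rates for Gaussian location mixtures with known variance were recently obtained by \citet{CW}, \citet{HM} and \citet{WL}. For unit variance and means in $[-B,B]$, the risk bound of \citet{WL} is of order $(B^2+\ln n)/n$ when the model contains $s$. Here the variances are free, $s$ is outside the model, and $B$ is of order $m$, so a bound linear in both $m$ and $B$ is required. We obtain it by counting the complex zeros of the difference of two mixtures. Like \citet{HM}, \citet{WL} and \citet{CLMQZ}, we also use covers at a fixed multiplicative accuracy.

The second is approximation. The construction of \citet{KRV}, used for (\ref{old}), needs about $N(\ln N)^{3/2}$ components to reach a divergence $N^{-2\beta}$. We need $O(N)$. We deconvolve a band-limited version of the density and sample it on a lattice whose mesh grows in the tails. Fourier constructions of this kind, and the use of several scales, appear in \citet{Scr} and \citet{NR}. The additional work is to keep the weights nonnegative and to lose no logarithm.

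Section~\ref{s:main} states the results. The approximation theorem, the oracle inequality, the lower bounds and the adaptive results are proved in Sections~\ref{s:approx}, \ref{s:oracle}, \ref{s:lower} and~\ref{s:adapt}. The classical tools that we use are stated in Appendix~\ref{s:app}.

\section{Main results}\label{s:main}

\subsection{The density classes}

Let $\beta,\varepsilon,M>0$ and let $r$ be the largest integer strictly smaller than $\beta$. We consider densities $f$ on $\R^d$ for which there is a measurable function $\Lambda:\R^d\to[1,\infty]$ with the following properties.
\begin{enumerate}
\item \textbf{Smoothness.} If $\Lambda(x)<\infty$, then $f(x)>0$ and there is a polynomial $P_x(t)=\sum_{1\le|j|\le r}a_jt^j$ with $|a_j|\le\Lambda(x)^{|j|}$ such that
\begin{equation}\label{smooth}
|\ln f(x+t)-\ln f(x)-P_x(t)|\le(\Lambda(x)|t|)^\beta\qquad\text{for }|t|\le1/\Lambda(x).
\end{equation}
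\item \textbf{Moments.} $\int\Lambda^{2\beta+\varepsilon}f\le M$, with the convention $\infty\cdot0=0$.
\end{enumerate}
The class $\G_p(\beta,\varepsilon,M)$ consists of these densities with $\int(1+|x|)^pf\le M$. For $d=1$, the class $\G_\psi(\beta,\varepsilon,M)$ consists of these densities with $\int_{|x|>t}f\le Me^{-t^2}$ for all $t\ge0$.

\begin{Rem}\label{r:incl}
Every class $\Hc(\beta,\Pc)$ of \citet{MM13} lies in some $\G_\psi(\beta,\varepsilon,M')$. Indeed, its elements satisfy $f\le M\psi$ and
\[
|(\ln f)^{(r)}(x)-(\ln f)^{(r)}(y)|\le r!\,L(x)|x-y|^{\beta-r}\qquad\text{for }|x-y|\le\gamma,
\]
and the functions $L^{1/\beta}$ and $|(\ln f)^{(j)}|^{1/j}$, $1\le j\le r$, have bounded moments of order $2\beta+\varepsilon$ under $f$. Take for $\Lambda$ the maximum of these functions, of $1$ and of $1/\gamma$. The other conditions defining $\Hc(\beta,\Pc)$ are not needed: $L$ need not be a polynomial, the tails need not be monotone, and $f$ may vanish.
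\end{Rem}

\subsection{Approximation result}

\begin{thm}\label{t:approx}
There are $\theta\in(0,1)$ and $p\ge(2\beta+\frac12)/\theta$ depending only on $(d,\beta,\varepsilon)$, and positive constants $c,C,N_0$ depending only on $(d,\beta,\varepsilon,M)$, such that the following holds. Let $f\in\G_p(\beta,\varepsilon,M)$, let $N\ge N_0$, and let $R\in[1,N^\theta]$ satisfy $\int_{|x|>R}f\le MN^{-2\beta-1/2}$. Then there is a mixture $\wp=\sum_up_u\psi_{\sigma_u}(\cdot-\mu_u)$ with at most $CN^d$ components such that
\[
\KL(f,\wp)\le CN^{-2\beta},\qquad |\mu_u|_\infty\le R+3,\qquad c\,(1+|\mu_u|)^2\frac{\sqrt{\ln N}}{N}\le\sigma_u\le N^{-\theta}.
\]
\end{thm}

The choice $R=N^\theta$ is always allowed, by Markov's inequality. The components are wider than the resolution $1/N$ by a factor $\sqrt{\ln N}$. This is essential below, because it offsets the length of the interval on which a density with Gaussian tails has to be approximated.

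\subsection{Oracle inequality}

For the models (\ref{model}), set $B_m=(\bar\mu_m+\bar\sigma_m)/\underline\sigma_m$.

\begin{thm}\label{t:oracle}
There are absolute constants $\kappa$ and $C$ such that, if $\pen(m)\ge\kappa\{D(m)+B_m\}/n$ for all $m\in\M_n$, then for every density $s$ on $\R$,
\begin{equation}\label{oracle}
\E\big[d_H^2(s,\hat s_{\hat m})\big]\le C\Big[\inf_{m\in\M_n}\{\KL(s,\S_m)+\pen(m)\}+\frac{\ln n}{n}\Big].
\end{equation}
\end{thm}

\begin{Rem}
In the collection of \citet{MM13}, $\underline\sigma_m$ is a multiple of $(\ln m)^{3/2}/m$, $\bar\mu_m$ is a multiple of $|\ln\underline\sigma_m|^{1/2}$, and $\bar\sigma_m$ is constant. Hence $B_m=O(m)$, and (\ref{oracle}) holds with a penalty proportional to $D(m)/n$. This confirms their conjecture on the penalty shape, with a remainder $\ln n/n$ in place of $1/n$.
\end{Rem}

\subsection{Lower bounds}

Write $\mathcal R_n(\mathcal F)=\inf_{\tilde s}\sup_{s\in\mathcal F}\E[d_H^2(s,\tilde s)]$. The first statement below is standard. The second shows that $B_m$ cannot be omitted from Theorem~\ref{t:oracle}: in its setting, if $m\ge\ln n$ and $B_m/m\to\infty$, no estimator satisfies (\ref{oracle}) with $\pen(m)$ of order $D(m)/n$.

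\begin{prop}\label{p:lower}
(i) For $M$ large enough, $\mathcal R_n(\G_p(\beta,\varepsilon,M))\ge c\,n^{-2\beta/(2\beta+d)}$ with $c>0$ independent of $n$. The same holds for $\G_\psi(\beta,\varepsilon,M)$ when $d=1$.

(ii) There are absolute constants $c,C>0$ such that, if $m\ge2$, $\bar\mu_m=\bar\sigma_m=1$, $\underline\sigma_m=1/B$, $B\ge Cm$ and $n\ge B\ln B$, then $\mathcal R_n(\S_m)\ge c\,\frac mn\ln\frac Bm$.
\end{prop}

\subsection{Adaptive density estimation}

Take $\M_n=\{1,\dots,n\}$ and, in (\ref{model}),
\begin{equation}\label{tuning}
\bar\mu_m=\bar\sigma_m=\sqrt{\ln n},\qquad\underline\sigma_m=\frac{\sqrt{\ln n}}{m+\ln n}.
\end{equation}
These bounds involve no parameter of the density classes. The following is our main result.

\begin{thm}\label{t:main}
Let $\kappa'\ge2\kappa$, and let $\hat s_{\hat m}$ be defined by (\ref{model}), (\ref{tuning}) and $\pen(m)=\kappa'D(m)/n$. For all $\beta,\varepsilon,M>0$ there is $C=C(\beta,\varepsilon,M,\kappa')$ such that, for all $n\ge3$,
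\[
\sup_{s\in\G_\psi(\beta,\varepsilon,M)}\E\big[d_H^2(s,\hat s_{\hat m})\big]\le C\,n^{-\frac{2\beta}{2\beta+1}}.
\]
In particular, this rate holds on $\Hc(\beta,\Pc)$ for every $\beta>0$ and every $\Pc$.
\end{thm}

The rate matches Proposition~\ref{p:lower}(i) and the lower bound of \citet[Theorem 3]{MM13}.

For higher dimensions and heavier tails we change the constraint. For a positive definite matrix $\Sigma$ with extreme eigenvalues $\sigma_-^2\le\sigma_+^2$, let $\psi_\Sigma(x)=(\det\Sigma)^{-1/2}\psi(\Sigma^{-1/2}x)$. Let $\S_m^{(d)}$ be the set of mixtures of $m$ components $\psi_\Sigma(\cdot-\mu)$, each of which satisfies
\begin{equation}\label{floor}
\sigma_-\ge\tau_m\big(1+|\mu|+\sigma_+\sqrt{\ln n}\big)^2,\qquad\text{where }\tau_m=\frac{\sqrt{\ln n}}{m^{1/d}+4\ln^2n}.
\end{equation}

\begin{thm}\label{t:multi}
For each $d\ge1$ there is a constant $\kappa_d$ with the following property. Let $\hat s_{\hat m}$ be the penalized estimator on $(\S_m^{(d)})_{1\le m\le n}$ with $\pen(m)=\kappa'm/n$, $\kappa'\ge\kappa_d$. For all $\beta,\varepsilon,M>0$, with $p$ as in Theorem~\ref{t:approx}, and for all $n\ge3$,
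\[
\sup_{s\in\G_p(\beta,\varepsilon,M)}\E\big[d_H^2(s,\hat s_{\hat m})\big]\le C(d,\beta,\varepsilon,M,\kappa')\;n^{-\frac{2\beta}{2\beta+d}}.
\]
\end{thm}

\section{Proof of the approximation result}\label{s:approx}

In this section constants depend only on $(d,\beta,\varepsilon,M)$, and $N$ is large. Since $\Lambda\ge1$, we may assume $\varepsilon\le1$. Put $\alpha=\varepsilon/(4\beta+2\varepsilon)$ and $\beta_1=\beta\wedge1$, and fix $\theta>0$ such that
\begin{equation}\label{theta}
(3d+1)\theta\le\varepsilon/4,\qquad\theta<\beta_1(\alpha-3\theta).
\end{equation}
The exponent $p\ge(2\beta+\frac12)/\theta$ is taken large enough for the two uses of H\"older's inequality in Section~\ref{ss:KL}. Set
\[
T=N^{1-\alpha},\qquad\rho=N^{-1+3\theta},\qquad H=3\beta+1 .
\]
Call $x$ \emph{regular} if $\Lambda(x)\le T$. By (\ref{theta}), $(\rho T)^{\beta_1}=o(N^{-\theta})$. Hence (\ref{smooth}) gives, uniformly,
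\begin{equation}\label{flat}
f(y)=f(x)\{1+o(N^{-\theta})\}\qquad\text{if $x$ is regular and }|y-x|\le2\rho.
\end{equation}
Moreover $f\ge cf(x)$ on the ball of radius $1/\Lambda(x)$ about $x$, so that $f\le C\Lambda^d$.

\subsection{Construction of the mixture}

Let $\zeta\ge0$ be a $C^\infty$ function which is positive exactly on $(-1,1)^d$. For an integer $J$ chosen below and $l\in\Z^d$, put $\chi_l=\zeta(\cdot-l)^J/\sum_{l'}\zeta(\cdot-l')^J$. The functions $\chi_l^{1/J}$ are uniformly Lipschitz. From now on $l$ ranges over $|l|_\infty\le R+1$. There are $O(N^{d\theta})=O(N)$ such indices, and $\sum_l\chi_l(x)=1$ for $|x|\le R$. For a constant $b\in(0,1)$ chosen below, set
\[
N_l=\frac{N}{(1+|l|)^2}\ge cN^{1-2\theta},\qquad\sigma_l=\frac{\sqrt{\theta\ln N}}{N_l},\qquad h_l=\frac b{N_l}.
\]
Let $\widehat K:\R^d\to[0,1]$ be smooth, even, supported in the unit ball and equal to $1$ near $0$. Define $K_l$ and $\tilde K_l$ by their Fourier transforms $\widehat K(\xi/N_l)$ and $\widehat K(\xi/N_l)e^{\sigma_l^2|\xi|^2/4}$. Then $\tilde K_l*\psi_{\sigma_l}=K_l$, both kernels have integral $1$, and all other moments of $K_l$ vanish. Each derivative of $\widehat K(\xi)N^{\theta|\xi|^2/4}$ is $O(N^\theta)$. Therefore, for every $k$,
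\begin{equation}\label{kern}
|K_l(t)|+N^{-\theta}|\tilde K_l(t)|\le C_kN_l^d(1+N_l|t|)^{-k}.
\end{equation}
Since $\rho N_l\ge cN^\theta$, we also have, for every $k$,
\begin{equation}\label{far}
|K_l(t)|+|\tilde K_l(t)|+\psi_{\sigma_l}(t)\le C_kN^{-k}(1+|t|)^{-k}\qquad\text{for }|t|\ge\rho.
\end{equation}
Let $w_l=\tilde K_l*(f\chi_l)$, so that $|w_l|\le CN^{d+\theta}$. With $Z_l=\{z\in h_l\Z^d:|z-l|_\infty\le2\}$, define
\[
g=\sum_l\sum_{z\in Z_l}h_l^d\,w_l(z)_+\,\psi_{\sigma_l}(\cdot-z)+N^{-H-1}\psi_{N^{-\theta}},\qquad\wp=g\Big/\int g .
\]
The number of components is at most $1+C\sum_lN_l^d\le CN^d$. The means and scales satisfy the bounds of Theorem~\ref{t:approx}. We shall use that $\sum_{z\in h_l\Z^d}h_l^d\psi_{\sigma_l}(x-z)\le C$, which holds because $h_l\le\sigma_l$.

\begin{lem}\label{l:point}
If $b$ is small enough and $J$ large enough, then for every regular $x$ with $|x|\le R$,
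\[
|g(x)-f(x)|\le Cf(x)\big\{\Lambda(x)(1+|x|)^2/N\big\}^\beta+CN^{-H}.
\]
\end{lem}

\begin{proof}
\emph{Discretization.} By Poisson summation, $\sum_{z\in h_l\Z^d}h_l^dw_l(z)\psi_{\sigma_l}(\cdot-z)$ has Fourier transform
\[
e^{-\sigma_l^2|\xi|^2/4}\sum_{j\in\Z^d}\widehat w_l(\xi-2\pi j/h_l).
\]
The term $j=0$ is the transform of $K_l*(f\chi_l)$. A term $j\ne0$ is supported in a ball of radius $N_l$ on which $|\xi|\ge|j|N_l/b$, and $|\widehat w_l|\le N^\theta$. These terms contribute at most $CN^{d+\theta}\sum_{j\ne0}N^{-\theta|j|^2/(4b^2)}$ in supremum norm. This is $O(N^{-H-1})$ for $b$ small. By (\ref{far}), $w_l(z)=O(N^{-H-1})$ for $|z-l|_\infty>2$. Thus
\begin{equation}\label{poisson}
\sum_{z\in Z_l}h_l^dw_l(z)\psi_{\sigma_l}(x-z)=K_l*(f\chi_l)(x)+O(N^{-H-1}).
\end{equation}

\emph{Positivity.} We show that (\ref{poisson}) remains true with $w_l(z)_+$ in place of $w_l(z)$. By (\ref{far}) it suffices to prove $w_l(z)\ge-CN^{-H-1}$ for $|z-x|\le\rho$, and for this we may replace $w_l(z)$ by
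\[
I=\int_{|t|\le\rho}\tilde K_l(t)(f\chi_l)(z-t)\,dt .
\]
Suppose that $\chi_l(x)\ge\rho^{J/2}$. On the ball $B(x,2\rho)$ we then have $\chi_l=\chi_l(x)\{1+O(\rho^{1/2})\}$, and $\rho^{1/2}=o(N^{-\theta})$. With (\ref{flat}) and $\|\tilde K_l\|_1\le CN^\theta$, this gives $I=f(x)\chi_l(x)\{1+o(1)\}\ge0$. Otherwise $\chi_l\le C\rho^{J/2}$ on that ball, and $|I|\le CN^{d+\theta}\rho^{J/2}=O(N^{-H-1})$ for $J$ large. Summing over $l$, we obtain
\[
g(x)=\sum_lK_l*(f\chi_l)(x)+O(N^{-H}).
\]

\emph{Bias.} As a function of $\Lambda(x)t$ in the unit ball, $e^{P_x(t)}\chi_l(x+t)$ has bounded derivatives of every order. So (\ref{smooth}) and Taylor's formula give, for $|t|\le\rho$,
\[
(f\chi_l)(x+t)=f(x)\big\{Q(t)+O\big((\Lambda(x)|t|)^\beta\big)\big\},
\]
where $Q$ is a polynomial of degree at most $r$, with coefficients $O(T^r)$ and $Q(0)=\chi_l(x)$. We integrate against $K_l$, using its vanishing moments, (\ref{kern}), (\ref{far}) and $f(x)\le CT^d$:
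\[
K_l*(f\chi_l)(x)=f(x)\chi_l(x)+O\big(f(x)(\Lambda(x)/N_l)^\beta\big)+O(N^{-H-1}).
\]
If $|l-x|_\infty>2$, the middle term can be omitted by (\ref{far}). At most $5^d$ indices remain, and they satisfy $N_l\ge cN(1+|x|)^{-2}$. Summing over $l$ ends the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:approx}}\label{ss:KL}

Let $E$ be the set of regular $x$ with $|x|\le R$ and $f(x)\ge N^{-2\beta-1}$. Since $T^{2\beta+\varepsilon}=N^{2\beta+\varepsilon/2}$,
\begin{equation}\label{bad}
\int_{E^c}f\le MN^{-2\beta-\varepsilon/2}+MN^{-2\beta-1/2}+CR^dN^{-2\beta-1}\le CN^{-2\beta-\varepsilon/2}.
\end{equation}
We split the divergence as in \citet{KRV}. Applying $\ln y\le y-1$ to $f/g$ on $E$ and to $\int g$, we get
\[
\KL(f,\wp)=\int f\ln\frac fg+\ln\int g\le\int_E\frac{(f-g)^2}{g}+\int_{E^c}g+\int_{E^c}f\ln\frac fg=:I_1+I_2+I_3 .
\]

\noindent$\bullet$ \textbf{Control of $I_1$.} On $E$ we have $N^{-H}\le fN^{-\beta}$ and $\Lambda(x)(1+|x|)^2/N\le4N^{2\theta-\alpha}=o(1)$. By Lemma~\ref{l:point}, $g\ge f/2$ on $E$, and by H\"older's inequality
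\[
I_1\le CN^{-2\beta}\int\Lambda^{2\beta}(1+|x|)^{4\beta}f\le CN^{-2\beta}.
\]

\noindent$\bullet$ \textbf{Control of $I_2$.} In the definition of $g$, remove the last component and restrict the kernels $\tilde K_l$ and $\psi_{\sigma_l}$ to $|t|\le\rho$. By (\ref{far}), this changes $g$ by $O(N^{-H})$ in $L^1$. By (\ref{kern}), what remains is at most $CN^{d+\theta}\int_{B(x,2\rho)}f$ at any point $x$. By (\ref{flat}), every regular $y\in B(x,2\rho)$ has $f(y)\le2f(x)$. Hence, by Fubini's theorem, (\ref{bad}) and (\ref{theta}),
\[
I_2\le CN^{d+\theta}\rho^d\Big(\int_{E^c}f+\int_{\Lambda>T}f\Big)+CN^{-H}\le CN^{(3d+1)\theta-2\beta-\varepsilon/2}+CN^{-H}\le CN^{-2\beta}.
\]

\noindent$\bullet$ \textbf{Control of $I_3$.} From $f\le C\Lambda^d$ and $g\ge N^{-H-1}\psi_{N^{-\theta}}$ we get $\ln(f/g)\le CN^{2\theta}V$, where $V=1+\ln\Lambda+|x|^2$. With $k=2+8\beta/\varepsilon$, H\"older's inequality and (\ref{bad}) give
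\[
I_3\le CN^{2\theta}\Big(\int V^kf\Big)^{1/k}\Big(\int_{E^c}f\Big)^{1-1/k}\le CN^{2\theta-2\beta-\varepsilon/4}\le CN^{-2\beta}.
\]
This proves Theorem~\ref{t:approx}.\qed

\section{Proof of the oracle inequality}\label{s:oracle}

In this section constants are absolute, except in Lemma~\ref{l:local}, where they depend on $d$. The size of a model is measured as follows.

\begin{defn}\label{d:index}
Let $\Gamma\ge1$. A family $\T$ of nonnegative integrable functions has \emph{index at most $\Gamma$} on a Borel set $Z$ if each $t\in\T$ has a measurable majorant $\bar t\ge t$ on $Z$, with $\int_Z(\bar t-t)\le\Gamma/n$, such that:
\begin{itemize}
\item[(a)] $\T$ can be split into at most $e^\Gamma$ cells, with $\bar t_1\le2\bar t_2$ on $Z$ whenever $t_1$ and $t_2$ are in the same cell;
\item[(b)] for each $\delta\in(0,1]$ there are at most $e^{\Gamma/\sqrt\delta}$ linear spaces of functions, each of dimension at most $\Gamma$, such that every difference $F=\bar t_1-\bar t_2$ satisfies $|F-v|\le\delta|F|$ on $Z$ for some $v$ in one of them.
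\end{itemize}
When $Z$ is not mentioned, it is the whole space.
\end{defn}

Indices add over disjoint sets: intersect the cells and take direct sums of the spaces. Adding one nonnegative function to all the majorants preserves (a) and (b). This gives the following rule.

\medskip
\noindent\textbf{Gluing rule.} \emph{Let $Z_j$ be finitely many disjoint sets. Suppose that each $t\in\T$ satisfies $t^\flat\le t\le t^\flat+e$, where $e$ does not depend on $t$, and $t^\flat\ge0$ vanishes outside $\bigcup_jZ_j$. If the family $\{t^\flat\}$ has index at most $\Gamma_j$ on $Z_j$, then $\T$ has index at most $\sum_j\Gamma_j+n\int e$.}

\subsection{A deviation bound for the likelihood}

\begin{prop}\label{p:dev}
Let $\T$ be a countable family of densities with index at most $\Gamma$. For every density $s$ and every $u>0$, with probability at least $1-e^{-u}$,
\[
\sum_{i=1}^n\ln\frac{t(X_i)}{s(X_i)}\le-\frac n{16}d_H^2(s,t)+C(\Gamma+u)\qquad\text{for all }t\in\T.
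\]
\end{prop}

\begin{proof}
Put $q_t=(s+\bar t)/2$, $\ell_t=\ln(q_t/s)$ and $\Delta_t=\|\sqrt s-\sqrt{q_t}\|_2^2$. Write $Pw=\int ws$ and $S_n(w)=\sum_i\{w(X_i)-Pw\}$. We have
\[
\ln(t/s)\le2\ell_t,\qquad P\ell_t\le2\int\sqrt{sq_t}-2\le-\Delta_t+\Gamma/n,\qquad d_H^2(s,t)\le16\Delta_t+\Gamma/n .
\]
The last bound follows from $|\sqrt{\bar t}-\sqrt s|\le4|\sqrt{q_t}-\sqrt s|$ and $\|\sqrt{\bar t}-\sqrt t\|_2^2\le\Gamma/n$. By a union bound over the cells, it is enough to prove that, for one cell and with probability at least $1-2e^{-u}$,
\begin{equation}\label{goal}
S_n(\ell_t)\le n\Delta_t/2+C(\Gamma+u)\qquad\text{for all $t$ in the cell.}
\end{equation}
Choose $t_0$ in the cell such that $\Delta_{t_0}\le\Delta_t+1/n$ for all $t$ in the cell.

\emph{The centre.} The function $Y=\ell_{t_0}/2$ is at least $-\frac12\ln2$. So for $0<\lambda\le1$,
\[
\ln Pe^{\lambda(Y-PY)}\le\lambda^2P(e^{|Y|}-1-|Y|)\le C\lambda^2P(e^Y-1)^2\le C\lambda^2\Delta_{t_0}.
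\]
Chernoff's bound with a small absolute $\lambda$ gives $S_n(\ell_{t_0})\le n\Delta_{t_0}/4+Cu$ with probability at least $1-e^{-u}$.

\emph{The increments.} Let $w_t=\ell_t-\ell_{t_0}=\ln(1+v_t)$, where $v_t=(\bar t-\bar t_0)/(s+\bar t_0)$. By (a), $v_t\in[-\frac12,1]$. Since $s\le2q_{t_0}$,
\[
Pw_t^2\le8P\big(\sqrt{q_t/q_{t_0}}-1\big)^2\le16\|\sqrt{q_t}-\sqrt{q_{t_0}}\|_2^2\le64(\Delta_t+1/n).
\]
Let $c=1/512$ and $W=\sup_t\{S_n(w_t)-2cnPw_t^2\}$, the supremum being over the cell. By Markov's inequality, (\ref{goal}) will follow once we show that $\E e^{\lambda W}\le e^{C\Gamma}$ for an absolute $\lambda>0$.

We use symmetrization with an offset, in the manner of \citet{LRS}. Put $\tilde w_t=w_t+cw_t^2$. Then
\[
S_n(w_t)-2cnPw_t^2=S_n(\tilde w_t)-c\sum_iw_t(X_i)^2-cnPw_t^2 .
\]
Introduce an independent copy of the sample and independent random signs $\epsilon_i$. Jensen's inequality, the exchange of each observation with its copy, the Cauchy--Schwarz inequality and $|\tilde w_t|\le2|w_t|$ give
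\[
\E e^{\lambda W}\le\E e^{2\lambda W^*},\qquad W^*=\sup_{y\in\mathcal Y}\Big\{\langle\epsilon,y\rangle-\frac c4|y|^2\Big\},\qquad\mathcal Y=\big\{(\tilde w_t(X_i))_{i\le n}\big\}\subset\R^n .
\]

Fix the sample. We have $\tilde w_t=\phi(v_t)$ for a fixed bi-Lipschitz function $\phi$ on $[-\frac12,1]$ with $\phi(0)=0$. Property (b) is preserved under division by $s+\bar t_0$. A ball of radius $2$ in dimension at most $\Gamma$ is covered by $(5/\delta)^\Gamma$ balls of radius $\delta$. Hence, for all $a>0$ and $\delta\in(0,1]$, the set $\mathcal Y\cap B(0,a)$ is covered by $e^{\Gamma/\sqrt\delta}(5/\delta)^\Gamma$ sets of diameter at most $C\delta a$. By Lemma~\ref{l:dudley},
\[
\sup_{y\in\mathcal Y\cap B(0,a)}\langle\epsilon,y\rangle\le Ca\sqrt{\Gamma+u}\qquad\text{with probability at least }1-2e^{-u}.
\]
Apply this for all $j\ge0$, with $a=2^j\sqrt{\Gamma+u}$ and with $u+j$ in place of $u$. With probability at least $1-4e^{-u}$,
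\[
W^*\le(\Gamma+u)\max\Big\{C,\ \sup_{j\ge1}\big(C2^j\sqrt{1+j}-c\,4^{j-2}\big)\Big\}=:C_1(\Gamma+u).
\]
Integrating this tail bound gives $\E e^{W^*/(2C_1)}\le5e^{\Gamma/2}$, as required.
\end{proof}

\begin{cor}\label{c:select}
Let $(\S_m)$ be at most $n$ models of finite Gaussian mixtures on $\R^d$, with compact parameter sets and indices at most $\Gamma_m$. There is an absolute constant $\kappa_0$ such that (\ref{oracle}) holds whenever $\pen(m)\ge\kappa_0\Gamma_m/n$ for all $m$.
\end{cor}

\begin{proof}
By continuity in the parameters, Proposition~\ref{p:dev} extends from a countable dense subset to all of $\S_m$. Let $\kappa_0$ be its constant and
\[
\xi=\max_m\sup_{t\in\S_m}\Big\{\sum_i\ln\frac{t(X_i)}{s(X_i)}+\frac n{16}d_H^2(s,t)-\kappa_0\Gamma_m\Big\}.
\]
Then $\P(\xi>\kappa_0u)\le ne^{-u}$, so $\E\xi_+\le\kappa_0(1+\ln n)$. For any $m$ and any $t\in\S_m$,
\[
\tfrac1{16}d_H^2(s,\hat s_{\hat m})\le\gamma_n(\hat s_{\hat m})-\gamma_n(s)+\pen(\hat m)+\frac{\xi_+}n\le\gamma_n(t)-\gamma_n(s)+\pen(m)+\frac{\xi_+}n .
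\]
Take expectations and minimize over $t$ and $m$.
\end{proof}

\subsection{Laplace transforms of functions with few zeros}

This subsection contains the main step. For integers $A\ge1$ and $k\ge0$, let $\mathcal F_{k,A}$ be the set of functions
\[
F(z)=\int_{-A}^Ae^{zy}w(y)\,dy,
\]
where $w:\R\to\R$ is real analytic and has at most $k$ real zeros. The first half of the next proof follows the classical way of counting the zeros of an exponential sum in a strip \citep[Part III]{PS}.

\begin{lem}\label{l:factor}
Every $F\in\mathcal F_{k,A}$ can be written on $\R$ as $F=Qe^\Phi$, where $Q$ is a real polynomial, $\Phi$ is real and smooth, and
\[
\deg Q+\sup_\R|\Phi'|+\int_\R|\Phi''|\le C(k+A).
\]
\end{lem}

\begin{proof}
Let $j\ge0$ be the order of vanishing of $w$ at $A$. Integration by parts gives $F(z)\sim(-1)^jw^{(j)}(A)e^{Az}z^{-j-1}$ as $\Re z\to+\infty$, uniformly in $|\Im z|\le2$. The same computation applies to $yw(y)$, and at the endpoint $-A$. It follows that
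\begin{equation}\label{limit}
F'(z)/F(z)\to\pm A\qquad\text{as }\Re z\to\pm\infty,\ |\Im z|\le2,
\end{equation}
and that $F$ has finitely many zeros in this strip. Choose $h\in[1,2]$ such that none lies on the lines $\Im z=\pm h$.

For each $\vartheta\in[0,\pi)$,
\[
\Im\big(e^{-i\vartheta}F(x+ih)\big)=\int_{-A}^Ae^{xy}\sin(hy-\vartheta)\,w(y)\,dy .
\]
The function $\sin(hy-\vartheta)w(y)$ has at most $k'=k+2A+1$ zeros in $[-A,A]$. By Lemma~\ref{l:signs}(i), the left side vanishes for at most $k'$ real values of $x$. Let $a(x)$ be a continuous argument of $F(x+ih)$. The total variation of a function is the integral of the number of its level crossings, so
\begin{equation}\label{arg}
\int_\R\Big|\Im\frac{F'}{F}(x+ih)\Big|\,dx=\int_\R|a'|=\int_0^\pi\#\{x:a(x)\in\vartheta+\pi\Z\}\,d\vartheta\le\pi k'.
\end{equation}
The same bound holds on $\Im z=-h$, by conjugation. Let $z_1,\dots,z_q$ be the zeros of $F$ in $|\Im z|<h$, with multiplicity. The argument principle on long rectangles, with (\ref{limit}) and (\ref{arg}), gives $2\pi q\le2\pi k'+4Ah$.

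The polynomial $Q=\pm\prod_j(z-z_j)$ is real. Choose its sign so that $F/Q>0$ on $\R$, and put $\Phi=\ln(F/Q)$. The function
\[
U(z)=\frac{F'(z)}{F(z)}-\sum_{j=1}^q\frac1{z-z_j}
\]
is holomorphic and bounded on $|\Im z|\le h$, and equals $\Phi'$ on $\R$. Since $\int_\R|\Im(x+ih-z_j)^{-1}|\,dx=\pi$, we get from (\ref{arg}) that $\int_\R|\Im U(x+ih)|\,dx\le\pi(k'+q)$.

The bounded harmonic function $\Im U$ vanishes on $\R$. So for $0<y<h$, the function $\Im U(\cdot+iy)$ is the convolution of $\Im U(\cdot+ih)$ with the Poisson kernel of the upper edge of the strip $0<\Im z<h$. This kernel is positive and has mass $y/h$. Therefore
\[
\int_\R\frac{|\Im U(x+iy)|}{y}\,dx\le\pi(k'+q).
\]
As $y\downarrow0$ the integrand tends to $|U'(x)|$, and Fatou's lemma gives $\int|\Phi''|\le\pi(k'+q)$. Finally, $|\Phi'|\le A+\int|\Phi''|$ by (\ref{limit}).
\end{proof}

\begin{lem}\label{l:spaces}
For each $\delta\in(0,1]$ there are at most $\exp\{C(k+A)/\sqrt\delta\}$ linear spaces, each of dimension at most $C(k+A)$, such that every $F\in\mathcal F_{k,A}$ satisfies $|F-v|\le\delta|F|$ on $[-2A,2A)$ for some $v$ in one of them.
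\end{lem}

\begin{proof}
Put $K=k+A$. Write $F=Qe^\Phi$ as in Lemma~\ref{l:factor}, and let $z_1,\dots,z_q$ be the roots of $Q$. For each integer $i\in[-2A,2A)$, let $I_i=[i,i+1)$ and let $Q_i$ be the product of the factors $x-z_j$ with $\Re z_j\in[i-1,i+2)$. The $Q_i$ are real and $\sum_i\deg Q_i\le3q$. Define $V$ on $I_i$ as the logarithmic derivative of $F/Q_i$:
\[
V(x)=\Phi'(x)+\sum_{j:\ \Re z_j\notin[i-1,i+2)}\Re\frac1{x-z_j},\qquad x\in I_i .
\]
The contribution of $z_j$ to $V$ is zero on an interval containing $(\Re z_j-1,\Re z_j+1)$, and equals $\Re(x-z_j)^{-1}$ elsewhere. It is thus bounded by $1$ and has total variation at most $4$. So $V$ has supremum norm and total variation at most $CK$ on $[-2A,2A)$.

It follows that $\Psi(x)=\int_0^xV$ is the difference of two convex $CK$-Lipschitz functions vanishing at $0$. By Lemma~\ref{l:bron}, $|\Psi-\Psi_0|\le\delta/2$ for some $\Psi_0$ in a fixed set of cardinality at most $e^{CK/\sqrt\delta}$.

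On $I_i$ we have $F=c_iQ_ie^\Psi$ for a constant $c_i$. The function $v$ equal to $c_iQ_ie^{\Psi_0}$ on each $I_i$ satisfies $|F-v|\le(e^{\delta/2}-1)|F|\le\delta|F|$. Once $\Psi_0$ and the degrees $(\deg Q_i)_i$ are given, $v$ belongs to a fixed linear space of dimension at most $3q+4A\le CK$. There are at most $2^{CK}$ sequences of $4A$ nonnegative integers with sum $O(K)$, which ends the proof.
\end{proof}

\subsection{The index of Gaussian mixtures}

\begin{lem}\label{l:local}
Let $Z\subset\R^d$ lie in a cube of side $2B\tau$. Let $\T$ be a family of finite Gaussian mixtures with total weight at most $1$, all of whose components satisfy $\sigma_-\ge\sqrt2\,\tau$. Put $L=\ln\{n(1+2B)^d\}$ and $A=\lceil B+\sqrt L\,\rceil$.
\begin{itemize}
\item[(i)] If $d=1$ and the mixtures have at most $m$ components, $\T$ has index at most $C(m+A)$ on $Z$.
\item[(ii)] In all cases, $\T$ has index at most $C(A\sqrt L)^d$ on $Z$.
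\end{itemize}
\end{lem}

\begin{proof}
By a change of variables we may take $\tau=1$ and $Z=[-B,B]^d$. Each $t\in\T$ equals $\psi*G_t$, where $G_t$ is the mixture obtained by replacing each $\Sigma$ by $\Sigma-I$. Put $t^\circ=\psi*(G_t\mathbf 1_{[-A,A]^d})$ and $\eta=e^{-L}$. Then $0\le t-t^\circ\le\eta$ on $Z$, and $\int_Z\eta\le1/n$.

For a constant $a\ge1$, the function
\[
|x|^2+\ln\{t^\circ(x)+a\eta\}=\ln\Big\{\pi^{-d/2}\int_{[-A,A]^d}e^{2x\cdot y-|y|^2}G_t(y)\,dy+a\eta\,e^{|x|^2}\Big\}
\]
is convex, because sums of log-convex functions are log-convex. On $[-A,A]^d$ it is bounded by $CA^2$ in absolute value, and its partial derivatives are bounded by $2A$. By Lemma~\ref{l:bron}, $\T$ splits into at most $e^{CA^d}$ cells, in each of which the functions $t^\circ+a\eta$ are within a factor $3/2$ of one another on $Z$.

(i) Take $a=1$ and $\bar t=t^\circ+\eta$. Property (a) has just been proved. Moreover,
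\[
\bar t_1(x)-\bar t_2(x)=\psi(x)\int_{-A}^Ae^{2xy}w(y)\,dy,\qquad w(y)=e^{-y^2}(G_{t_1}-G_{t_2})(y).
\]
By Lemma~\ref{l:signs}(ii), either $w\equiv0$ or $w$ has at most $4m$ real zeros. Since $|2x|<2A$ on $Z$, Lemma~\ref{l:spaces} gives (b).

(ii) Periodize $t^\circ$ with period $4A$ in each coordinate. On $Z$ this changes it by at most $\sum_{j\ne0}e^{-4A^2|j|_\infty^2}\le C\eta$. The Fourier coefficient of the periodized function at $\xi\in\frac{\pi}{2A}\Z^d$ has modulus at most $(4A)^{-d}e^{-|\xi|^2/4}$. Keeping only the frequencies $|\xi|\le3\sqrt L$ costs at most
\[
e^{-9L/8}(4A)^{-d}\sum_\xi e^{-|\xi|^2/8}\le C\eta .
\]
We obtain a real trigonometric polynomial $\Pi t$, in a fixed space of dimension at most $C(A\sqrt L)^d$, such that $|\Pi t-t^\circ|\le C_0\eta$ on $Z$, with $C_0\ge1$. Take $a=10C_0$ and $\bar t=\Pi t+a\eta$. Then $0\le\bar t-t\le11C_0\eta$ on $Z$, and (b) holds with a single space. Since $\bar t/(t^\circ+a\eta)\in[0.9,1.1]$ and $\frac32\cdot\frac{11}9<2$, property (a) holds as well.
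\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:oracle}]
Fix $m$ and drop it from the three bounds. Put $a=2\sqrt{\ln n}$ and
\[
Z_0=\{|x|\le\bar\mu+\bar\sigma\},\qquad Z_\pm=\{\bar\sigma<\pm x-\bar\mu\le a\bar\sigma\}.
\]
For $t\in\S_m$, define $t^\flat$ by keeping all the components on $Z_0$, those with $\sigma_u\ge\bar\sigma/a$ on $Z_\pm$, and none elsewhere. If component $u$ is discarded at $x$, then $y=|x|-\bar\mu$ satisfies $y\ge\bar\sigma$ and $y\ge a\sigma_u$. Using $ze^{-z^2/2}\le1$, we get
\[
\psi_{\sigma_u}(x-\mu_u)\le\frac{e^{-y^2/\sigma_u^2}}{\sigma_u}\le\frac{e^{-y^2/(2\sigma_u^2)}}{y}\le\frac{e^{-y^2/(4\bar\sigma^2)}}{n\bar\sigma}.
\]
So $t-t^\flat$ is bounded by a fixed function with integral at most $4/n$.

Lemma~\ref{l:local}(i) applies on $Z_0$ with $B=\sqrt2B_m$, and on $Z_\pm$ with $B\le a^2$. By the gluing rule, $\S_m$ has index at most $C(m+B_m+\ln n)$. Adding $\kappa\ln n/n$ to the penalty does not change the estimator, so Corollary~\ref{c:select} gives (\ref{oracle}).
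\end{proof}

\section{Proof of the lower bounds}\label{s:lower}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
(i) Let $\varphi\not\equiv0$ be smooth, with compact support in $(0,1)^d$ and integral $0$. For $k=\lceil n^{1/(2\beta+d)}\rceil$, a small constant $a>0$ and signs $\omega_j=\pm1$, put
\[
f_\omega(x)=\psi(x)+ak^{-\beta}\sum_{j\in\{0,\dots,k-1\}^d}\omega_j\varphi(kx-j).
\]
Then $\psi/2\le f_\omega\le2\psi$, and $\ln(f_\omega/\psi)$ is bounded in the $\beta$-H\"older norm, uniformly in $k$ and $\omega$. So (\ref{smooth}) holds with $\Lambda(x)=C(1+|x|)$, and $f_\omega$ belongs to the stated classes for $M$ large. Both $d_H^2(f_\omega,f_{\omega'})$ and $\KL(f_\omega,f_{\omega'})$ are of order $a^2k^{-2\beta-d}$ times the Hamming distance between $\omega$ and $\omega'$. For $a$ small, Lemma~\ref{l:fano}(i) and (ii) give the lower bound $ck^{-2\beta}$.

(ii) Let $\phi_j=\psi_{1/B}(\cdot-3j/B)$ for $1\le j\le B/3$. Then $\sum_j\phi_j\le CB\psi$, and the Gram matrix $\int\phi_j\phi_{j'}=B(2\pi)^{-1/2}e^{-9(j-j')^2/2}$ is bounded below by $cB$ times the identity. Let $w^2=a\ln(B/m)/(nB)$ with $a\le1$, so that $w\le1/B$. For a set $S$ of $m-1$ indices, put
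\[
t_S=\{1-(m-1)w\}\psi+w\sum_{j\in S}\phi_j\in\S_m .
\]
We have $\psi/2\le t_S\le C\psi$. Hence
\[
d_H^2(t_S,t_{S'})\ge c\|t_S-t_{S'}\|_2^2\ge cw^2B|S\triangle S'|,\qquad\KL(t_S,t_{S'})\le2\int\frac{(t_S-t_{S'})^2}{\psi}\le Cw^2Bm .
\]
For $a$ small, Lemma~\ref{l:fano}(i) and (iii) give the lower bound $cw^2Bm$.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:multi}}\label{s:adapt}

Since $d_H^2\le1$, it suffices to treat $n$ larger than a constant depending on the class. Put $N=n^{1/(2\beta+d)}$ and $m^*=\lceil KN^d\rceil$, where $K$ is a large constant. Then $m^*\le n$ for $n$ large.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Under (\ref{tuning}), $B_m=2(m+\ln n)\le D(m)+2\ln n$. The penalty $\pen(m)+2\kappa\ln n/n$ defines the same estimator and satisfies the condition of Theorem~\ref{t:oracle}. So (\ref{oracle}) holds.

The class $\G_\psi(\beta,\varepsilon,M)$ lies in $\G_p(\beta,\varepsilon,M')$ for some $M'\ge M$, and Theorem~\ref{t:approx} applies with $R=\{(2\beta+\frac12)\ln N\}^{1/2}$. As $\ln n=(2\beta+1)\ln N$, we have $R+3\le\sqrt{\ln n}$ for $n$ large. For $K$ large we also have
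\[
\underline\sigma_{m^*}\le\frac{\sqrt{(2\beta+1)\ln N}}{KN}\le c\,\frac{\sqrt{\ln N}}N ,
\]
and the mixture $\wp$ has at most $m^*$ components. Thus $\wp\in\S_{m^*}$, and the risk is at most
\[
C\big(N^{-2\beta}+N/n+\ln n/n\big)\le Cn^{-2\beta/(2\beta+1)}.
\]
The last assertion follows from Remark~\ref{r:incl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:multi}]
For a component, put $\varrho=1+|\mu|+\sigma_+\sqrt{\ln n}$. By (\ref{floor}), $\varrho\ge\sigma_-\ge\tau_m\varrho^2$. Hence $\varrho\le1/\tau_m\le5n$ and $\sigma_-\ge1/(5n)$. The parameter set is therefore compact. It contains $\mu=0$, $\Sigma=I/\ln n$.

We first bound the index of $\S_m^{(d)}$. Let $a^2=8(2d+1)$, $Z_0=\{|x|\le a\}$ and
\[
Z_j=\{a2^{j-1}<|x|\le a2^j\},\qquad1\le j\le\lceil\log_2(5n)\rceil .
\]
Define $t^\flat$ by keeping on $Z_j$ the components with $\varrho\ge2^{j-1}$, and none outside these sets. A component discarded at $x$ has $|x|\ge a\varrho$. Then $|x-\mu|\ge|x|/2$ and $|x|\ge a\sigma_+\sqrt{\ln n}$, so that
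\[
\psi_\Sigma(x-\mu)\le(5n)^de^{-|x|^2/(4\sigma_+^2)}\le(5n)^d\,n^{-2d-1}\,e^{-|x|^2/(200n^2)}.
\]
The right side has integral at most $C/n$. The components kept on $Z_j$ have $\sigma_-\ge\tau_m4^{j-1}$. So Lemma~\ref{l:local}(ii) applies on $Z_j$ with $B\le C2^{-j}/\tau_m$ and $L\le C\ln n$. By the gluing rule, the index of $\S_m^{(d)}$ is at most
\[
C\sum_j\Big(\frac{2^{-j}\sqrt{\ln n}}{\tau_m}+\ln n\Big)^d\le C_d\big\{m+(\ln n)^{2d}\big\}.
\]
Take $\kappa_d=\kappa_0C_d$. After adding a constant to the penalty, Corollary~\ref{c:select} gives (\ref{oracle}) for these models, with remainder $(\ln n)^{2d}/n$.

Now apply Theorem~\ref{t:approx} with $R=N^\theta$. For $n$ large, $N^{-\theta}\sqrt{\ln n}\le1$, so each component of $\wp$ has $\varrho\le2(1+|\mu_u|)$. For $K$ large, $4\tau_{m^*}\le c\sqrt{\ln N}/N$. Thus (\ref{floor}) holds and $\wp\in\S_{m^*}^{(d)}$. The risk is at most
\[
C\big\{N^{-2\beta}+N^d/n+(\ln n)^{2d}/n\big\}\le Cn^{-2\beta/(2\beta+d)}.\qedhere
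\]
\end{proof}

\section{Conclusion}

Penalized maximum likelihood over the Gaussian mixture models (\ref{model}), with the bounds (\ref{tuning}) and a penalty proportional to the dimension, attains the minimax Hellinger rate for every regularity $\beta>0$. The constant $\kappa$ produced by the proof is far too large for practical use, so it still has to be calibrated from the data.

In dimension $d\ge2$ we obtained the exact rate only under the constraint (\ref{floor}). We do not know whether separate bounds on the means and on the covariance eigenvalues would suffice, because the zero counting of Lemma~\ref{l:factor} is specific to one variable. We have also not tried to optimize the moment order $p$.

\appendix
\section{Classical results}\label{s:app}

A signed measure on $\R$ has \emph{at most $k$ sign changes} if $\R$ can be split into at most $k+1$ intervals, possibly reduced to points, on each of which it has constant sign. Part (i) below is the rule of signs of Descartes and Laguerre \citep[Part V]{PS}. Part (ii) is due to \citet{KMV} for distinct variances.

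\begin{lem}\label{l:signs}
(i) If $\nu\ne0$ has at most $k$ sign changes and $|\nu|$ has all exponential moments, then $F(x)=\int e^{xy}\nu(dy)$ has at most $k$ real zeros.

(ii) A linear combination of $k$ univariate Gaussian densities is either identically zero or has at most $2(k-1)$ real zeros.
\end{lem}

\begin{proof}
(i) This is clear if $k=0$ or if $\nu$ is a point mass. Otherwise let $y_1$ separate two intervals of opposite signs. The measure $(y-y_1)\nu(dy)$ is nonzero and has at most $k-1$ sign changes. Its transform is $e^{xy_1}(e^{-xy_1}F)'$. Conclude by induction and Rolle's theorem.

(ii) Let $\sigma$ be the smallest scale, shared by $j\ge1$ components. The combination equals $\psi_\sigma*\nu$, where $\nu$ is the sum of $j$ point masses and of a combination of $k-j$ Gaussian densities. If the latter is zero, $\nu$ has at most $j-1$ sign changes. Otherwise it has at most $2(k-j-1)+2j$, by induction. Apply (i) to $e^{-y^2/\sigma^2}\nu(dy)$.
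\end{proof}

\begin{lem}[\citealp{Bro}, after rescaling]\label{l:bron}
Let $K\ge1$ and $0<\delta\le1$. The convex functions on a cube of $\R^d$ of side at most $K$ that are $K$-Lipschitz and bounded by $K^2$ have a $\delta$-net, in supremum norm, of cardinality at most $\exp(C_dK^d\delta^{-d/2})$.
\end{lem}

\begin{lem}[Dudley's inequality; {\citealp[Theorem 8.1.6]{Ver}}]\label{l:dudley}
Let $0\in\mathcal Y\subset B(0,a)\subset\R^n$, with Euclidean covering numbers $\mathcal N(\delta)$, and let $\epsilon$ be a vector of independent random signs. With probability at least $1-2e^{-u}$,
\[
\sup_{y\in\mathcal Y}\langle\epsilon,y\rangle\le C\Big(\int_0^a\sqrt{\ln\mathcal N(\delta)}\,d\delta+a\sqrt u\Big).
\]
\end{lem}

\begin{lem}[{\citealp[Corollary 2.19, Lemmas 4.7 and 4.10]{Mas}}]\label{l:fano}
There is an absolute constant $c>0$ with the following properties.
\begin{itemize}
\item[(i)] If a finite family $\mathcal C$ of at least two densities satisfies $n\max_{s,t\in\mathcal C}\KL(s,t)\le\frac12\ln|\mathcal C|$, then $\mathcal R_n(\mathcal C)\ge c\min_{s\ne t}d_H^2(s,t)$.
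\item[(ii)] The cube $\{-1,1\}^K$ contains at least $e^{K/8}$ points at mutual Hamming distance at least $K/4$.
\item[(iii)] If $K\ge4k$, there are at least $(K/k)^{ck}$ subsets of $\{1,\dots,K\}$ of size $k$ whose pairwise symmetric differences have at least $k/2$ elements.
\end{itemize}
\end{lem}

\end{document}
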